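\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\shS}{\mathcal{S}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}
\title{Toric Degenerations and Dual Cayley Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

In \cite{GS}, Gross and Siebert attached to a polarized toric degeneration
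of Calabi-Yau varieties a triple $(B,\P,\phi)$, consisting of an integral
affine manifold with singularities, a polyhedral decomposition, and a
multi-valued convex function. They proposed that mirror symmetry acts on
such triples by a discrete Legendre transform. Gross \cite{Gr} proved that
this proposal recovers the mirror pairs of Batyrev and Borisov. Here we
give a short proof of his theorem.

The construction starts from dual nef-partitions
$\Delta=\Delta_1+\cdots+\Delta_r\subseteq M_\RR$ and
$\nabla=\nabla_1+\cdots+\nabla_r\subseteq N_\RR$, together with piecewise
linear functions $h$ and $\check h$ which polarize partial crepant
resolutions of $\PP_\Delta$ and $\PP_\nabla$. Using $\check h$ as a height
function, one writes down equations of the shape
\[
\sum_{m\in\Delta_i\cap M}c_{i,m}t^{\check h(m)}z^m=0,\qquad 1\le i\le r.
\]
A fan $\Xi$ in $N_\RR\oplus\RR$, called a \emph{good subdivision},
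compactifies this to a family $\X\to\shS$. A polarization of $\X$ extending
$h$ is given by a function $H$ on $\Xi$, subject to conditions which make
$(\Xi,H)$ a \emph{good pair}. These terms are defined in \S\S2 and 3.

\begin{theorem}[Gross]\label{main}
Assume that the general complete intersection defined by
$\Delta_1,\ldots,\Delta_r$ in $\PP_\Delta$ is non-empty and irreducible.
\begin{enumerate}
\item[(a)] For every good subdivision, $\X\to\shS$ is a toric degeneration,
whose dual intersection complex is the pair $(B,\P)$ of
Proposition~\ref{cells}.
\item[(b)] If $h$ and $\check h$ define maximal projective crepant partial
(MPCP) resolutions, then $(B,\P)$ is simple.
\item[(c)] There is an involutive correspondence between good pairs for
$(\Delta_\bullet,h,\check h)$ and good pairs for the mirror data
$(\nabla_\bullet,\check h,h)$. The triples attached to corresponding
polarized degenerations are discrete Legendre transforms of each other.
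\item[(d)] There are integers $a,b_0>0$ such that, for every integer
$b\ge b_0$, a good pair exists when $h$ is replaced by $ah+b\varphi$. Here
$\varphi$ represents $-K_{\PP_\Delta}$.
\end{enumerate}
\end{theorem}

In \cite{Gr}, (a) is Theorem 3.10 with Proposition 3.14, (b) is Theorem
3.16, (c) is Theorems 3.21, 3.22 and 3.25, and (d) is Theorem 3.26.

The central statement is (c). The original proof works out the faces of
several Minkowski sums, constructs maps in both directions between the
cells of the two complexes, and shows by inequalities and a dimension count
that these maps are inverse. Our observation is that all of this can be
avoided by keeping the summands apart. The function $H$ is a sum of $r+1$
convex functions, one for each equation and one remainder. Their joint
epigraph is a cone $K$ of dimension $\dim M_\RR+r+2$. After exchanging two
coordinates, the order of vanishing of $t$ and the value of the remainder,
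\emph{the dual of $K$ is the cone of the mirror degeneration}. This is
checked by listing the rays of $K$. The involution is then
$K^{\vee\vee}=K$, the cells of $B$ are slices of faces of $K$, and the
Legendre transform sends a face to its dual face.

The constructions and statements below are those of Gross, and several of
the tools also have a history. Batyrev and Borisov \cite{BB1} expressed the
duality of nef-partitions as a duality of Cayley cones; see also
\cite{BN,Ma}. What we add is the enlargement of their cones by two
dimensions, which carries the degeneration and its polarization. Haase and
Zharkov \cite{HZ} found affine structures for complete intersections
independently of Gross, without treating the degenerations; our relevant
cones and their slices are analogous to their transversal cells. Yamamoto
\cite{Ya} identified their tropical sphere with $B$. The later accounts
\cite{Ya,GY} quote \cite{Gr} for the degenerations, and we know of no other
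proof of (c). The local model in Lemma~\ref{local}(c) is Altmann's
\cite{Al}, though we prove what we need. The proofs of (a) and (b) keep the
outline of \cite{Gr} but use none of its face correspondences. The short
argument for (d) is Gross's own, and we do not address his conjecture that
a multiple of $h$ suffices there.

After a review of definitions in \S1, we prove (a) and (b) in \S2, and (c)
and (d) in \S3. An example occupies \S4. We assume standard polyhedral,
toric and algebraic geometry, and Borisov's duality of nef-partitions,
without which the theorem cannot be stated. No result of \cite{Gr} is used.

\section{Review}

The \emph{support function} of a polyhedron $P$ is
$f(n)=\sup_{m\in P}(-\langle m,n\rangle)$, considered on the cone where it
is finite. Conversely, $P=\{m\mid\langle m,\cdot\rangle\ge-f\}$ is the
\emph{Newton polyhedron} of $f$. A cone $\rho$ of the normal fan is dual to
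the face $\{m\in P\mid\langle m,\cdot\rangle=-f\text{ on }\rho\}$. Up to
translation, this face is the Newton polyhedron of the function induced by
$f$ on the quotient fan at $\rho$. By the \emph{generators} of a fan, or of
one of its cones, we mean the primitive vectors on its rays.

Let $k$ be an algebraically closed field of characteristic zero. Let
$\shS=\Spec R$, where $R$ is a $k$-algebra and a discrete valuation ring,
with residue field $k$ and uniformizer $t$. The following is
\cite[Definition 4.1]{GS}, in the case of schemes.

\begin{definition}\label{td}
A normal scheme $\X$, proper and flat over $\shS$, is a \emph{toric
degeneration} if the following hold.
\begin{enumerate}
\item Its generic fibre $\X_\eta$ is normal and irreducible.
\item Its special fibre $\X_0$ is reduced, and the normalization
$\nu:\tilde\X_0\to\X_0$ has toric components. The conductor
$D\subseteq\tilde\X_0$ is reduced, $D\to\nu(D)$ is unramified and
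generically two-to-one, and $D,\tilde\X_0,\nu(D),\X_0$ form a cartesian and
cocartesian square.
\item $\X$ is Gorenstein, and $D$ is the toric boundary of $\tilde\X_0$.
\item Outside a closed set $Z$ of relative codimension at least two which
contains no toric stratum of $\X_0$, there are \emph{toric charts}. These
are smooth $\shS$-morphisms from \'etale neighbourhoods to
$Y\times_{\AA^1}\shS$, where $Y$ is an affine toric variety and
$Y\to\AA^1$ is a monomial vanishing on all toric divisors.
\end{enumerate}
\end{definition}

In our examples the components of $\X_0$ are normal, and the \emph{dual
intersection complex} $(B,\P)$ is then obtained as follows. At a
zero-dimensional stratum, $Y$ is given by the cone over a lattice polytope
$\sigma$ at height one, the height being the monomial $t$. The faces of
$\sigma$ correspond to the strata through the point. One glues these
polytopes along faces which correspond to the same stratum. A vertex $v$
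corresponds to a component of $\X_0$, whose fan $\Sigma_v$ lives in a
lattice $\Lambda_v$. Write $\Lambda_\sigma$ for the tangent lattice of a
maximal cell $\sigma$. The \emph{fan structure} at $v$ consists of the
isomorphisms
\[
p_{v\sigma}:\Lambda_\sigma\to\Lambda_v,\qquad v\in\sigma,
\]
which carry tangent cones of cells at $v$ to the corresponding cones of
$\Sigma_v$. The cells and fan structures give $B$ an integral affine
structure outside codimension two. A relatively ample line bundle on $\X$
gives a strictly convex function $\phi_v$ on each $\Sigma_v$, up to linear
functions, and we put $\phi=(\phi_v)$.

The construction of \cite[\S1.4]{GS} prescribes the cells, the functions
and the fan structures of the Legendre transform, in the following way.

\begin{definition}\label{dlt}
A triple $(\check B,\check\P,\check\phi)$ is the \emph{discrete Legendre
transform} of $(B,\P,\phi)$ if there are an inclusion reversing bijection
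$\tau\mapsto\check\tau$ of cells and identifications
$\Lambda_{\check v}=\Lambda_v^*$, $\Lambda_{\check\sigma}=\Lambda_\sigma^*$,
for vertices $v$ and maximal cells $\sigma$, such that:
\begin{enumerate}
\item $\check v$ is a translate of the Newton polytope of $\phi_v$, and for
$\tau\ni v$ the face $\check\tau$ is dual to the cone of $\tau$ in
$\Sigma_v$;
\item the same holds with the two triples interchanged;
\item $p_{\check\sigma\check v}$ is the transpose of $p_{v\sigma}$ whenever
$v\in\sigma$.
\end{enumerate}
\end{definition}

Finally we recall simplicity from \cite[\S1.5]{GS}. If maximal cells
$\sigma,\sigma'$ both contain the vertices $v,v'$, the loop
$v,\sigma,v',\sigma',v$ has monodromy
$T=p_{v\sigma'}p_{v'\sigma'}^{-1}p_{v'\sigma}p_{v\sigma}^{-1}$. We view
$T-1$ as an element of $\Lambda_v^*\otimes\Lambda_v$. If $v,v'$ are the
ends of an edge $\omega$, with primitive vector $d_\omega$ pointing to
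$v'$, then $T-1=m_\omega^{\sigma\sigma'}\otimes d_\omega$ for some
$m_\omega^{\sigma\sigma'}$. If $\sigma,\sigma'$ meet in a codimension one
cell $\pi$, with primitive conormal $\check d_\pi$ positive on $\sigma$,
then $T-1=\check d_\pi\otimes n^\pi_{vv'}$ for some $n^\pi_{vv'}$. When
both hold, $T-1=\kappa_{\omega\pi}\,\check d_\pi\otimes d_\omega$ with
$\kappa_{\omega\pi}\in\ZZ$. For $\omega\subseteq\tau\subseteq\pi$, fixing
$v\in\tau\subseteq\sigma$, one defines up to translation
\[
\Delta_\pi(\tau)=\Conv\{n^\pi_{vv'}\mid v'\in\tau\},\qquad
\check\Delta_\omega(\tau)=
\Conv\{m_\omega^{\sigma\sigma'}\mid\sigma'\supseteq\tau\}.
\]
A lattice simplex is \emph{elementary} if it has no lattice points besides
its vertices.

\begin{definition}\label{simple}
$(B,\P)$ is \emph{simple} if all $\kappa_{\omega\pi}\ge0$ and the following
holds for each cell $\tau$ with $0<\dim\tau<\dim B$. There are disjoint
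sets $\Omega_i$ of edges of $\tau$ and disjoint sets $R_i$ of codimension
one cells containing $\tau$, indexed by a finite set $I$, such that:
\begin{enumerate}
\item for $\omega\subseteq\tau\subseteq\pi$, one has $\kappa_{\omega\pi}=0$
unless $(\omega,\pi)\in\Omega_i\times R_i$ for some $i$;
\item up to translation, $\Delta_\pi(\tau)$ is the same polytope $Q_i$ for
all $\pi\in R_i$, and $\check\Delta_\omega(\tau)$ is the same polytope
$\check Q_i$ for all $\omega\in\Omega_i$;
\item the convex hulls of $\bigcup Q_i\times\{e_i\}$ and
$\bigcup\check Q_i\times\{e_i\}$ are elementary simplices, where $(e_i)$ is
the standard basis of $\ZZ^I$.
\end{enumerate}
\end{definition}

\section{The Batyrev-Borisov construction: the degeneration}

Let $M=\ZZ^d$, with dual lattice $N$. Let
$\Delta=\Delta_1+\cdots+\Delta_r\subseteq M_\RR$ be a reflexive polytope
written as a sum of lattice polytopes, with normal fan $\Sigma$ and support
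functions $\varphi=\varphi_1+\cdots+\varphi_r$. This is a
\emph{nef-partition} if at each generator of $\Sigma$ one function
$\varphi_i$ equals $1$ and the others vanish. We call this $i$ the
\emph{colour} of the generator. Let $\nabla_i$ be the convex hull of $0$
and the generators of colour $i$. Borisov's duality (\cite{Bo}, see also
\cite[\S4]{BB2}) states that $\nabla=\nabla_1+\cdots+\nabla_r$ is again a
nef-partition, and that the same recipe applied to it returns the
$\Delta_i$. We write $\check\Sigma,\check\varphi,\check\varphi_i$ for its
fan and support functions.

Fix crepant subdivisions $\Sigma'$ of $\Sigma$ and $\check\Sigma'$ of
$\check\Sigma$. This means that $\varphi$, respectively $\check\varphi$,
equals $1$ at every generator. Since the $\varphi_i$ and $\check\varphi_i$
are integral and non-negative, the new generators also have colours. Fix
integral piecewise linear functions $h$ and $\check h$, strictly convex on
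$\Sigma'$ and $\check\Sigma'$, such that
\[
h'=h-\varphi\qquad\text{and}\qquad\check h'=\check h-\check\varphi
\]
are convex. These are the data of \cite[\S3]{Gr}. Newton polytopes are
denoted by $\Delta^{h'}$, $\nabla^{\check h}$, and so on.

Put $\tilde M=M\oplus\ZZ$ and $\tilde N=N\oplus\ZZ$. For $1\le i\le r$ set
\[
\tilde\Delta_i=\{(m,c)\mid m\in\Delta_i,\ c\ge\check h'(m)\},\qquad
\tilde\nabla_i=\{(n,c)\mid n\in\nabla_i,\ c\ge h'(n)\}.
\]
Let $\Phi_i$ be the support function of $\tilde\Delta_i$, defined on
$N_\RR\times\RR_{\ge0}$. Let $\tilde\Sigma$ be the normal fan of
$\tilde\Delta=\tilde\Delta_1+\cdots+\tilde\Delta_r$, and let
$\Phi=\Phi_1+\cdots+\Phi_r$ be its support function. We also put
$\Phi_0(n,l)=l$. Call a polyhedron \emph{upright} if it is the sum of a
non-empty lattice polytope and the ray $\RR_{\ge0}(0,1)$. The next lemma
holds equally for the mirror data.

\begin{lemma}\label{basic}
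\begin{enumerate}
\item[(a)] $\Delta_i=\{m\mid\check\varphi_j(m)\le\delta_{ij}
\text{ for all }j\}$.
\item[(b)] For $1\le i\le r$ the polyhedron $\tilde\Delta_i$ is upright, and
$\Phi_i(n,l)$ is the maximum of $0$ and the numbers
$-\langle w,n\rangle-l\check h'(w)$, where $w$ runs over the generators of
$\check\Sigma'$ of colour $i$. In particular,
\[
\nabla^{\check h'}=\{n\mid\Phi_i(n,1)\le0,\ 1\le i\le r\},\qquad
\nabla^{\check h}=\{n\mid\Phi_i(n,1)\le1,\ 1\le i\le r\}.
\]
\item[(c)] The generators of $\tilde\Sigma$ are the $(n,0)$ with $n$ a
generator of $\Sigma$, and the $(n,1)$ with $n$ a vertex of
$\nabla^{\check h'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m\in M_\RR$ as a non-negative combination $\sum c_ww$ of the
generators of a cone of $\check\Sigma$, or of $\check\Sigma'$. In either
case $\check\varphi_j(m)$ is the sum of the coefficients of colour $j$.
Using $\check\Sigma$, this gives the inclusion $\supseteq$ in (a). The
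other inclusion follows from convexity of the $\check\varphi_j$.

Now use $\check\Sigma'$, so that
$(m,\check h'(m))=\sum c_w(w,\check h'(w))$. By (a), every generator of
colour $i$ lies in $\Delta_i$, and for $m\in\Delta_i$ only colour $i$
occurs and $\sum c_w\le1$. Thus $\tilde\Delta_i$ is the convex hull of $0$
and the points $(w,\check h'(w))$ of colour $i$, plus the vertical ray.
This gives (b), since $\check h(w)=\check h'(w)+1$.

If $m\in\Delta$, then $\check\varphi_i(m)\le1$ by (a) and subadditivity, so
the colour $i$ part of the last sum lies in $\tilde\Delta_i$. Together with
convexity of $\check h'$, this shows that
$\tilde\Delta=\{(m,c)\mid m\in\Delta,\ c\ge\check h'(m)\}$. The facet
normals of this polyhedron are those listed in (c).
\end{proof}

\begin{definition}
A subdivision $\Xi$ of $\tilde\Sigma$ is \emph{good} if its cones in
$N_\RR\times\{0\}$ form $\Sigma'$, and all its other generators are of the
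form $(n,1)$ with $n\in\nabla^{\check h'}\cap N$.
\end{definition}

Fix such a $\Xi$. By Lemma~\ref{basic}(b), the functions
$\Phi_0,\ldots,\Phi_r$ are integral, and at each generator of $\Xi$ one of
them equals $1$ while the others vanish. So $\Xi$ is coloured by
$0,\ldots,r$, the generators $(n,1)$ having colour $0$. Call a cone
$\rho\in\Xi$ \emph{relevant} if it has generators of all $r+1$ colours. In
that case let $\rho_i$ be the convex hull of its generators of colour $i$,
and choose $u_i\in\tilde M$ agreeing with $\Phi_i$ on $\rho$, with
$u_0=(0,1)$. Thus
\begin{equation}\label{delta}
\langle u_i,\rho_j\rangle=\delta_{ij},\qquad 0\le i,j\le r.
\end{equation}
Define
\[
B=\{x\mid\Phi_0(x)=\cdots=\Phi_r(x)=1\},\qquad[\rho]=\rho\cap B,\qquad
\P=\{[\rho]\mid\rho\text{ relevant}\}.
\]

\begin{proposition}\label{cells}
The map $\rho\mapsto[\rho]$ is an inclusion preserving bijection from the
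relevant cones to the cells of a polyhedral decomposition of $B$, and
\[
[\rho]=\rho_0+\cdots+\rho_r,\qquad\dim[\rho]=\dim\rho-r-1.
\]
For each vertex $v=[\rho_v]$, projection to $\tilde N_\RR/\RR\rho_v$ is a
fan structure at $v$, whose fan is the quotient fan of $\Xi$ at $\rho_v$.
These make $B$ an integral affine manifold with singularities of dimension
$d-r$.
\end{proposition}

\begin{proof}
On a non-negative combination of generators of a cone, $\Phi_i$ is the sum
of the coefficients of colour $i$. So $B$ misses the cones which are not
relevant, and meets a relevant cone $\rho$ in $\sum\rho_i$. This sum
contains relative interior points of $\rho$, and the $u_i$ are independent
on $\rho$ by \eqref{delta}. The first assertions follow.

A vertex is therefore a sum $v=v_0+\cdots+v_r$, where $v_i$ is the only
generator of $\rho_v$ of colour $i$. Any cone containing $\rho_v$ is
relevant. If $\rho\supseteq\rho_v$ is maximal and $\sigma=[\rho]$, then
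$\Lambda_\sigma=\bigcap\ker u_i$, and \eqref{delta} gives
$\tilde N=\Lambda_\sigma\oplus\ZZ v_0\oplus\cdots\oplus\ZZ v_r$. Hence the
projection $p_{v\sigma}$ from $\Lambda_\sigma$ to
$\Lambda_v=\tilde N/\sum\ZZ v_i$ is an isomorphism. For any
$\rho\supseteq\rho_v$, the tangent cone of $[\rho]$ at $v$ is generated by
the sets $\rho_i-v_i$, so it projects onto the image of $\rho$. These
images form the quotient fan, which is complete because $v$ is interior to
the support of $\Xi$. Thus the open star of $v$ projects homeomorphically
onto an open subset of $\RR^{d-r}$, and these stars cover $B$.
\end{proof}

Under the identification $N_\RR\times\{1\}=N_\RR$, these are the cells and
charts of \cite[Definition 3.13 and Proposition 3.14]{Gr}.

Let $X$ be the toric variety of $\Xi$, with affine pieces $U_\rho$ and
orbit closures $V(\rho)$. It is Gorenstein, as $\Phi_0+\cdots+\Phi_r$
equals $1$ at all generators. The monomial $t=z^{(0,1)}$ is a proper map
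$X\to\AA^1$, whose fibres over $t\ne0$ are the toric variety of $\Sigma'$.
For $1\le i\le r$, the line bundle defined by $\Phi_i$ has sections
\[
s_i^0=z^0,\qquad
s_i=\sum_{m\in\Delta_i\cap M}c_{i,m}(t)\,t^{\check h'(m)}z^m,\qquad
c_{i,m}\in k[t].
\]
We take the $s_i$ general, in the sense that no $c_{i,m}(0)$ vanishes and
the values $c_{i,m}(1)$ are general. The vertices of $\tilde\Delta_i$ then
have non-zero coefficients, so $s_i$ vanishes at no torus fixed point, and
hence does not vanish identically on any $V(\rho)$. Let $\X'\subseteq X$ be
given by
\[
s_1^0+ts_1=\cdots=s_r^0+ts_r=0,
\]
and let $\X=\X'\times_{\AA^1}\shS$. The special fibre $\X_0$ is given by
$t=s_1^0=\cdots=s_r^0=0$. It misses $U_\rho$ if $\rho$ lacks a colour. For
$\rho$ relevant, the equations of $\X'$ on $U_\rho$ are
\begin{equation}\label{eqs}
z^{u_i}+tf_i=0,\qquad1\le i\le r,
\end{equation}
where the regular function $f_i=z^{u_i}s_i$ represents $s_i$.

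\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] $\X_0$ is the reduced union of the $V(\rho)$ with $\rho$
relevant.
\item[(b)] Its normalization is $\coprod_vV(\rho_v)$, and the conductor is
the reduced toric boundary.
\item[(c)] For $\rho$ relevant, the subscheme $Y_\rho\subseteq U_\rho$
given by $z^{u_1}=\cdots=z^{u_r}=t$ is the toric variety of the cone over
$[\rho]$, in the lattice $L\subseteq\tilde N$ where $u_0=\cdots=u_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a relevant $\rho$. Call $u\in\tilde M$ \emph{tight} if its minimum on
each $\rho_i$ is $0$. Equivalently, $u\ge0$ on $\rho$ and the face
$\rho\cap u^\perp$ is relevant. By \eqref{delta}, each element of
$\tilde M$ is uniquely of the form $u+\sum j_iu_i$ with $u$ tight and
$j_i\in\ZZ$, and it is non-negative on $\rho$ exactly when all $j_i\ge0$.
So the tight monomials are a basis of $k[U_\rho]$ over the polynomial ring
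$k[z^{u_0},\ldots,z^{u_r}]$.

(a) It follows that the ideal $(z^{u_0},\ldots,z^{u_r})$ is spanned by the
monomials which are not tight. These are the monomials vanishing on
$V(\rho')$ for all relevant faces $\rho'$ of $\rho$.

(b) By (a) the components are the normal varieties $V(\rho_v)$. On one of
them, the conductor ideal consists of the functions whose extension by zero
is regular on $\X_0$. In $U_\rho$ it is spanned by the tight $z^u$ for
which $v$ is the only vertex of $[\rho\cap u^\perp]$, that is, for which
$\rho\cap u^\perp=\rho_v$. This is the ideal of the reduced toric boundary
of $V(\rho_v)$.

(c) By \eqref{delta} the $u_i$ are part of a basis of $\tilde M$, so
$L^*=\tilde M/\sum\ZZ(u_i-u_0)$. Each element of $L^*$ is thus uniquely
$u+ju_0$ with $u$ tight, and its minimum on $[\rho]=\sum\rho_i$ is $j$.
Hence the tight monomials are a $k[t]$-basis of the coordinate ring of the
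toric variety in question. They are also a $k[t]$-basis of $k[Y_\rho]$, so
restriction of monomials to $L$ identifies the two rings.
\end{proof}

\begin{theorem}\label{degen}
Under the assumption of Theorem~\ref{main}, $\X\to\shS$ is a toric
degeneration with dual intersection complex $(B,\P)$.
\end{theorem}

\begin{proof}
By Bertini's theorem, the fibre of $\X'$ at $t=1$ is normal of dimension
$d-r$, with no component in the toric boundary. By the assumption it is
irreducible. Having the expected dimension in the Cohen-Macaulay variety
$X$, it has a neighbourhood in $\X'$ which is flat over $\AA^1$. In a
proper flat family, geometric normality and geometric integrality of the
fibres are open conditions \cite[12.2.4]{EGA}. This gives (1) of
Definition~\ref{td}.

By Lemma~\ref{local}(a), $\X_0$ has codimension $r+1$ in $X$. So along
$\X_0$ the equations \eqref{eqs}, followed by $t$, form a regular sequence.
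Since $\X_0$ contains all closed points of $\X$, it follows that $\X$ is
flat over $\shS$ and Gorenstein. It is regular in codimension one, because
$\X_\eta$ is normal and $\X_0$ is reduced. Hence it is normal.

Now (2) and (3) follow from Lemma~\ref{local}(a) and (b). Indeed, $\nu$ is
unramified since it embeds each component. It is generically two-to-one on
the conductor since an edge has two vertices. The conductor square of a
finite normalization is always cartesian and cocartesian.

For (4), let $x\in\X_0$ be a closed point where no $s_i$ vanishes, lying in
the orbit of the relevant cone $\rho$. Choose a generator $v_i$ of $\rho$
of each colour $i\ge1$. Near $x$, define a map $\Psi$ from $U_\rho$ to
itself by
\[
\Psi^*z^u=z^u\prod_{i=1}^r(-f_i)^{-\langle u,v_i\rangle}.
\]
This fixes the monomials with $u\in\rho^\perp$ and multiplies the others by
units. So $\Psi(x)=x$, and $\Psi^*\mathfrak m_x$ generates $\mathfrak m_x$.
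Thus $\Psi^*$ is a surjective endomorphism of the complete local ring,
hence an automorphism, and $\Psi$ is \'etale at $x$. By \eqref{delta},
\[
\Psi^*t=t,\qquad\Psi^*(z^{u_i}-t)=-f_i^{-1}(z^{u_i}+tf_i).
\]
So $\Psi$ restricts near $x$ to an \'etale map $\X'\to Y_\rho$ over
$\AA^1$. By Lemma~\ref{local}(c) this gives a toric chart, since $t$
vanishes to order one on each toric divisor of $Y_\rho$.

Where $\X\to\shS$ is smooth there is a toric chart with $Y=\AA^1$. So the
closed set $Z$ of points without a toric chart satisfies
\[
Z\cap\X_\eta\subseteq\Sing\X_\eta,\qquad
Z\cap\X_0\subseteq\Sing\X_0\cap\{s_1\cdots s_r=0\}.
\]
As $\X_\eta$ is normal and no $s_i$ vanishes identically on a stratum, (4)
holds.

Finally, take $\rho$ maximal. The chart at the point $V(\rho)$ shows that
its cell is $[\rho]$. The map $\Psi$ preserves torus orbits, and for a
relevant face $\rho'$, an element of $\rho^\vee$ vanishes on $\rho'$ if and
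only if it vanishes on $[\rho']$. So the stratum $V(\rho')$ corresponds to
the face $[\rho']$. The fan of the component $V(\rho_v)$ is the quotient
fan at $\rho_v$. These are the cells and fan structures of
Proposition~\ref{cells}.
\end{proof}

The resolutions defined by $h$ and $\check h$ are MPCP when the generators
of each cone of $\Sigma'$, and of each cone of $\check\Sigma'$, are the
vertices of an elementary simplex.

\begin{theorem}\label{simplicity}
If both resolutions are MPCP, then $(B,\P)$ is simple.
\end{theorem}

\begin{proof}
Regard $B$ as a subset of $N_\RR$, and let $i,j$ run from $1$ to $r$. For a
vertex $v$ write $v_i=(n_i(v),0)$. For a maximal cell $\sigma$,
Lemma~\ref{basic}(b) gives a generator $m_i(\sigma)$ of $\check\Sigma'$ of
colour $i$ with $u_i=-(m_i(\sigma),\check h'(m_i(\sigma)))$. Then
\[
\Lambda_v=N\big/\textstyle\sum\ZZ n_i(v),\qquad
\Lambda_\sigma=N\cap\bigcap m_i(\sigma)^\perp,\qquad
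\langle m_i(\sigma),n_j(v)\rangle=-\delta_{ij}\ \text{ for }v\in\sigma.
\]
Consider a loop $v,\sigma,v',\sigma',v$, and abbreviate the associated
vectors to $n_i,m_i,n_i',m_i'$. A vector $x\in\Lambda_\sigma$ is
transported through $v'$ to
$x+\sum\langle m_i',x\rangle n_i'\in\Lambda_{\sigma'}$. Reducing modulo the
$n_i$ gives the monodromy formula of \cite{Gr,HZ},
\begin{equation}\label{mono}
T-1=\sum_i(m_i'-m_i)\otimes(n_i'-n_i).
\end{equation}

Fix a cell $\tau=[\rho]$, and put
\[
S_i=\{n_i(v)\mid v\in\tau\},\qquad
\check S_i=\{m_i(\sigma)\mid\sigma\supseteq\tau\}.
\]
The $S_i$ are disjoint sets of generators of one cone of $\Sigma'$, namely
$\rho\cap(N_\RR\times\{0\})$. Likewise the $\check S_i$ are disjoint sets
of generators of one cone of $\check\Sigma'$. To see this, take $n\in\tau$.
By Lemma~\ref{basic}(b) it lies in $\nabla^{\check h}$, and the equation
$\Phi_i(n,1)=1$ says that $\langle m,n\rangle=-\check h(m)$ for all
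$m\in\check S_i$. So these $m$ lie in the normal cone of
$\nabla^{\check h}$ at $n$. By the MPCP assumption, $\bigcup S_i$ and
$\bigcup\check S_i$ are therefore vertex sets of elementary simplices.

Let $\omega\subseteq\tau$ be an edge from $v$ to $v'$. The Minkowski
decomposition of $\omega$ in Proposition~\ref{cells} shows that each
$n_i'-n_i$ is a non-negative multiple of $d_\omega$. Next let
$\pi=\sigma\cap\sigma'\supseteq\tau$ have codimension one. Convexity of
$\Phi_i$ shows that each $m_i'-m_i$ is a non-negative multiple of
$\check d_\pi$. The edges of an elementary simplex are primitive, and no
two are parallel. So in each case at most one of the $r$ differences is
non-zero, and it then equals $d_\omega$, respectively $\check d_\pi$.

Let $\Omega_i$ consist of the $\omega$ with $n_i'\ne n_i$, and $R_i$ of the
$\pi$ with $m_i'\ne m_i$. Let $I$ be the set of $i$ for which both are
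non-empty. By \eqref{mono}, $\kappa_{\omega\pi}$ is $1$ on each
$\Omega_i\times R_i$ and $0$ otherwise, and (2) of Definition~\ref{simple}
holds with $Q_i=\Conv S_i$ and $\check Q_i=\Conv\check S_i$. Forgetting the
factor $\ZZ^I$ maps each polytope in (3) bijectively to a face of an
elementary simplex, taking lattice points to lattice points. So these
polytopes are elementary simplices too.
\end{proof}

\section{The Batyrev-Borisov construction: duality}

\begin{definition}
A \emph{good pair} $(\Xi,H)$ consists of a good subdivision $\Xi$ and an
integral piecewise linear function $H$, strictly convex on $\Xi$, such that
$H(n,0)=h(n)$ and $H'=H-\Phi$ is convex.
\end{definition}

Such an $H$ defines a relatively ample line bundle on $X$, and hence on
$\X$. The resulting function $\phi_v$ is the one induced by $H$ on the
quotient fan at $\rho_v$.

We need one general fact, a form of the Cayley trick. Let
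$P_0,\ldots,P_r\subseteq\tilde M_\RR$ be upright polyhedra with support
functions $g_0,\ldots,g_r$, such that $P=\sum P_i$ has full dimension. Put
$\hat M=\tilde M\oplus\ZZ^{r+1}$ and $\hat N=\tilde N\oplus\ZZ^{r+1}$. Let
$e_0,\ldots,e_r$ be the standard basis of $\ZZ^{r+1}$ and
$\one=\sum e_i$. Define the \emph{epigraph} and the \emph{Cayley cone} by
\begin{align*}
E(P_\bullet)&=\{(n,l;y)\mid l\ge0,\ y_i\ge g_i(n,l)\text{ for all }i\}
\subseteq\hat N_\RR,\\
C(P_\bullet)&=\text{the cone in $\hat M_\RR$ generated by $(0,1;0)$ and the
sets $P_i\times\{e_i\}$}.
\end{align*}
We call the vectors $(0,0;e_i)$ the \emph{axes} of $E(P_\bullet)$.

\begin{lemma}\label{cayley}
\begin{enumerate}
\item[(a)] $E=E(P_\bullet)$ and $C=C(P_\bullet)$ are dual cones.
\item[(b)] The faces of $E$ containing no axis are exactly the graphs
$F_\rho$ of $(g_0,\ldots,g_r)$ over the cones $\rho$ of the normal fan of
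$P$.
\item[(c)] A point $(p;\one)$ lies in $C\cap F_\rho^\perp$ if and only if
$p$ lies in the face of $P$ dual to $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $C$ is finitely generated, and $C^\vee=E$ by the definition of the
$g_i$. This is (a). Next, $(p;\one)\in C$ if and only if $p\in P$. For such
$p$, and $(x;y)\in E$,
\[
\langle(p;\one),(x;y)\rangle=\langle p,x\rangle+\sum y_i
\ge\langle p,x\rangle+\sum g_i(x)\ge0.
\]
Both inequalities are equalities exactly on the graph over the normal cone
of $P$ at $p$. This proves (c) and shows that each $F_\rho$ is a face,
clearly containing no axis. Conversely, if a face $F$ contains no axis,
then $C\cap F^\perp$ meets every $P_i\times\{e_i\}$. A suitable positive
combination of its generators is then a relative interior point of the form
$(p;\one)$. This point cuts out $F$, so $F$ is one of the $F_\rho$.
\end{proof}

Now fix a good pair $(\Xi,H)$. To the polyhedra of \S2 we add
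\[
\tilde\Delta_0=\text{the Newton polyhedron of }H',\qquad
\tilde\nabla_0=\{(n,c)\mid n\in\nabla^{\check h'},\ c\ge H'(n,1)\}.
\]
The first is upright because $H'$ is integral, and projects into
$\Delta^{h'}$ because $H'(n,0)=h'(n)$. The sum
$\tilde\Delta_0+\cdots+\tilde\Delta_r$ has normal fan $\Xi$ and support
function $H$. As in \cite{Gr}, the \emph{mirror pair} $(\check\Xi,\check H)$
is defined to be the normal fan and support function of
$\tilde\nabla_0+\cdots+\tilde\nabla_r$.

On both $\hat N$ and $\hat M$, let $\iota$ be the exchange of coordinates
\[
\iota(n,l;y_0,y_1,\ldots,y_r)=(n,y_0;l,y_1,\ldots,y_r).
\]
It preserves the pairing. We call $(l,y_1,\ldots,y_r)$ the \emph{level} of
$(n,l;y)$. The following is the key step.

\begin{proposition}\label{key}
The polyhedra $\tilde\nabla_0,\ldots,\tilde\nabla_r$ are upright, and
$\iota E(\tilde\Delta_\bullet)=C(\tilde\nabla_\bullet)$. Consequently
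\[
K=E(\tilde\Delta_\bullet)\qquad\text{and}\qquad
\check K=E(\tilde\nabla_\bullet)
\]
are dual cones for the pairing
$\langle\xi,\zeta\rangle_\iota=\langle\xi,\iota\zeta\rangle$, and
$\check K=\iota C(\tilde\Delta_\bullet)$.
\end{proposition}

\begin{proof}
The cone $K$ is given by
\[
l\ge0,\qquad y_0\ge H'(n,l),\qquad y_i\ge\Phi_i(n,l)\quad(1\le i\le r).
\]
By Lemma~\ref{cayley}(b), $\{0\}$ is a face of $K$, and every extremal ray
is spanned by an axis or by the lift to the graph of a generator of $\Xi$.
The lift of a generator of colour $i$ is a lattice point of level $e_i$.
So is the $i$-th axis, for $i\ge1$. Therefore $\iota K$ is generated by
$(0,1;0)$ and finitely many lattice points $(n,c;e_i)$.

It remains to identify the slices $\{(n,c)\mid(n,c;e_i)\in\iota K\}$. For
$i=0$ the inequalities above read $c\ge H'(n,1)$ and $\Phi_j(n,1)\le0$ for
$j\ge1$. For $i\ge1$ they read $c\ge h'(n)$ and
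$\varphi_j(n)\le\delta_{ij}$. By Lemma~\ref{basic}(b) and the mirror of
Lemma~\ref{basic}(a), the slice is $\tilde\nabla_i$ in both cases. This
proves the first sentence, and the second follows from
Lemma~\ref{cayley}(a).
\end{proof}

\begin{theorem}\label{involution}
The mirror pair $(\check\Xi,\check H)$ is good for
$(\nabla_\bullet,\check h,h)$, and its mirror pair is $(\Xi,H)$.
\end{theorem}

\begin{proof}
Let $\check\Phi$ be the support function of
$\tilde\nabla_1+\cdots+\tilde\nabla_r$. By construction $\check\Xi$ refines
the normal fan of this sum, $\check H$ is strictly convex on $\check\Xi$,
and $\check H-\check\Phi$ is convex, with Newton polyhedron
$\tilde\nabla_0$. Since the $\tilde\nabla_i$ are upright, $\check H$ is
integral. The polyhedron $\tilde\nabla_0+\cdots+\tilde\nabla_r$ projects
onto $\nabla^{\check h'}+\nabla=\nabla^{\check h}$, so
$(\check\Xi,\check H)$ restricts to $(\check\Sigma',\check h)$ on
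$M_\RR\times\{0\}$.

By Lemma~\ref{cayley}(b), any other ray of $\check\Xi$ is the image of an
extremal ray of $\check K=\iota C(\tilde\Delta_\bullet)$ on which $l>0$.
Such a ray is spanned by $\iota(m,c;e_0)$ for a lattice point $(m,c)$ of
$\tilde\Delta_0$. Its image is generated by $(m,1)$, with
$m\in\Delta^{h'}\cap M$. So the mirror pair is good.

The cone attached to this good pair is $\check K$. By
Proposition~\ref{key} applied to it, the cone attached to its mirror pair
is the dual of $\check K$, which is $K$. This cone determines $H$, and
hence $\Xi$.
\end{proof}

Let $(\check B,\check\P,\check\phi)$ be the triple defined by the mirror
pair.

\begin{theorem}\label{legendre}
$(\check B,\check\P,\check\phi)$ is the discrete Legendre transform of
$(B,\P,\phi)$.
\end{theorem}

\begin{proof}
We use the pairing $\langle\ ,\ \rangle_\iota$ throughout. For a face $F$
of $K$, let $F^*=\check K\cap F^\perp$ be the dual face. As linear
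functions on $\hat N$, the axes of $\check K$ are the components of the
level, and on the graph $F_\rho$ these are $\Phi_0,\ldots,\Phi_r$. So
$\rho$ is relevant if and only if $F_\rho^*$ contains no axis. By
Lemma~\ref{cayley}(b), the cells of $\P$ therefore correspond to the faces
$F$ such that
\begin{center}
\emph{neither $F$ nor $F^*$ contains an axis.}
\end{center}
This condition is symmetric in $F$ and $F^*$. So $F\mapsto F^*$ gives an
inclusion reversing bijection $\tau\mapsto\check\tau$ from $\P$ to
$\check\P$. Lifting to the graphs identifies $\tau$ and $\check\tau$, as
lattice polytopes, with the slices of $F$ and $F^*$ at level $\one$.

Let $A\subseteq\hat N_\RR$ and $\check A\subseteq\hat M_\RR$ be the spans
of the axes. If a vertex $v$ corresponds to $F$ and a maximal cell $\sigma$
to $G$, put $W=\RR F+A$ and $\check W=\RR G^*+\check A$. Since
$\RR F^*=F^\perp$ and $\RR G=(G^*)^\perp$, the lattices of
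Proposition~\ref{cells} are
\begin{align*}
\Lambda_v&=\hat N/(\hat N\cap W),&
\Lambda_\sigma&=\hat N\cap\check W^\perp,\\
\Lambda_{\check v}&=\hat M\cap W^\perp,&
\Lambda_{\check\sigma}&=\hat M/(\hat M\cap\check W).
\end{align*}
Thus $\Lambda_{\check v}=\Lambda_v^*$ and
$\Lambda_{\check\sigma}=\Lambda_\sigma^*$. For $v\in\sigma$, the maps
$p_{v\sigma}$ and $p_{\check\sigma\check v}$ are induced by the identity
maps of $\hat N$ and $\hat M$, so they are transposes. This is (3) of
Definition~\ref{dlt}.

The points of $\hat M_\RR$ of level $\one$ are the $\iota(p;\one)$ with
$p\in\tilde M_\RR$. By Lemma~\ref{cayley}(c), the map
$\iota(p;\one)\mapsto p$ identifies the cell dual to $[\rho]$ with the face
dual to $\rho$ of the Newton polyhedron of $H$. It does so for all relevant
$\rho$ at once, and it preserves the pairing of tangent vectors with
$\tilde N$. For $\rho=\rho_v$ this face is a translate of the Newton
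polytope of $\phi_v$, and (1) follows. By Theorem~\ref{involution} the two
sides can be interchanged, which gives (2).
\end{proof}

\begin{remark}\label{irred}
The mirror family $\check\X$ needs no separate irreducibility assumption.
In Theorem~\ref{degen} the assumption served only to make the generic fibre
irreducible. It implies that $\X_0$ is non-empty and connected, by
Zariski's connectedness theorem. The same is then true of the reduced
scheme $\check\X_0$, whose poset of strata is the opposite one. By
semicontinuity of $h^0(\mathcal O)$, the normal scheme $\check\X_\eta$ is
connected, hence irreducible.
\end{remark}

It remains to produce good pairs, for which we use the argument of
\cite[Theorem 3.26]{Gr}.

\begin{theorem}\label{exist}
There are a good subdivision $\Xi$ and integers $a,b_0>0$ such that, for
each integer $b\ge b_0$, the fan $\Xi$ belongs to a good pair for
$(\Delta_\bullet,ah+b\varphi,\check h)$.
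\end{theorem}

\begin{proof}
Give the height $h(n)$ to the vector $(n,0)$, for each generator $n$ of
$\Sigma'$, and the height $0$ to the vector $(n,1)$, for each vertex $n$ of
$\nabla^{\check h'}$. By Lemma~\ref{basic}(c), each cone of $\tilde\Sigma$
is generated by those of these vectors which it contains. For $x$ in such a
cone, let $\mu(x)$ be the least total height of a non-negative combination
of those vectors equal to $x$. Only vectors in the smallest face containing
$x$ can occur, so $\mu$ is well defined on the support of $\tilde\Sigma$.

On each cone of $\tilde\Sigma$, the function $\mu$ is convex and rational
piecewise linear, and its domains of linearity are generated by vectors of
our list. These domains and their faces form a subdivision $\Xi$ of
$\tilde\Sigma$. Since $h$ is strictly convex on $\Sigma'$, we have
$\mu(n,0)=h(n)$, and $\Xi$ restricts to $\Sigma'$. So $\Xi$ is good.

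Choose $a$ so that $a\mu$ is integral, and consider two adjacent maximal
cones of $\Xi$. If they lie in the same cone of $\tilde\Sigma$, then $\mu$
is strictly convex across their common wall and $\Phi$ is linear there.
Otherwise $\Phi$ is strictly convex across the wall. So there is a $b_0>0$
such that $a\mu+b\Phi$ is strictly convex on $\Xi$ for all $b\ge b_0-1$.
For $b\ge b_0$, take $H=a\mu+b\Phi$.
\end{proof}

Theorem~\ref{main} is now proved. Parts (a), (b) and (d) are
Theorems~\ref{degen}, \ref{simplicity} and~\ref{exist}, and (c) is
Theorems~\ref{involution} and~\ref{legendre} with Remark~\ref{irred}.

\section{An example}

Let $r=1$, so that $\nabla$ is the polar dual of $\Delta$. For integers
$a,b\ge0$, take $h=(a+1)\varphi$ and $\check h=(b+1)\check\varphi$. Then
\[
\Phi(n,l)=\max\{0,\varphi(n)-bl\},\qquad
\check\Phi(m,l)=\max\{0,\check\varphi(m)-al\},
\]
so $B$ is the boundary of $(b+1)\nabla$ and $\check B$ is the boundary of
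$(a+1)\Delta$. The pair $(\tilde\Sigma,(a+1)\Phi)$ is good. Its function
$H'=a\Phi$ vanishes on $b\nabla\times\{1\}$, so
\[
\tilde\nabla_0=b\nabla\times\RR_{\ge0},\qquad
\check H(m,l)=b\check\varphi(m)+\check\Phi(m,l).
\]
For $a,b>0$ this differs from the naive guess $(b+1)\check\Phi$: the fan
$\check\Xi$ has an extra ray through $(0,1)$. That ray lies in no relevant
cone, so it is not seen by $\check B$.

For plane cubics, take $\Delta=\Conv\{(-1,-1),(2,-1),(-1,2)\}$. Then $\X_0$
is a triangle of lines, $\X$ has the local equation $xy=t^{b+1}$ at each
node, and the polarization has degree $3(a+1)$ on each line. On the mirror
side the local equation is $xy=t^{3(a+1)}$ and the degree is $b+1$. Thus
the exponent of $t$ and the degree of the polarization change places, which
is the geometric content of the exchange $\iota$.

\end{document}
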